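\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\vol}{\operatorname{vol}}

\begin{document}

\title{Steinitz's theorem for repeated vectors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider a zero-sum family in the unit ball of an arbitrary norm on $\R^d$, made of $N$ different vectors with arbitrary multiplicities. We order it so that no partial sum is longer than the largest expected norm of a dyadic martingale with $8N$ steps in the unit ball. Once the whole family is repeated often enough, $25d$ steps suffice, however large $N$ is. It follows that the high multiplicity Steinitz constant has order $\sqrt d$ for every $2$-smooth norm, in particular for the $\ell_p$ and Schatten norms with fixed $p\ge2$. For families that are not repeated we lose a factor of order $\sqrt{\log(N/d)}$.
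\end{abstract}

\subjclass[2020]{52A40, 46B07, 11K38}
\keywords{Vector sums, Steinitz theorem, smooth norms, balancing games.}

\maketitle

\section{Definitions, notation, results}

Throughout, $B$ is the unit ball of a norm $\|\cdot\|$ on $\R^d$. A \emph{family} is a finite multiset $V\subset B$, and $s(V)$ is its sum. When $s(V)=0$, we put
\[
S(V)=\min\ \max_k\Big\|\sum_{i=1}^k w_i\Big\|,
\]
where the minimum runs over all orderings $w_1,\dots,w_n$ of $V$. The \emph{Steinitz constant} $S(B)$ is the supremum of $S(V)$ over all zero-sum families.

\medskip
Steinitz \cite{St} showed that $S(B)$ is finite, and Grinberg and Sevastyanov \cite{GS} proved $S(B)\le d$ for every norm. Much smaller bounds are expected for smooth norms. Ambrus, B\'ar\'any and Grinberg \cite{ABG} obtained the order $\sqrt d$ for a single partial sum of prescribed length, in the Euclidean and the maximum norm. For all partial sums in the Euclidean norm, Banaszczyk \cite{Ba12} proved $O(\sqrt d+\sqrt{\log n})$. The optimal bound $O(\sqrt d)$ was recently established in \cite{OAI}, building on the solution of the Koml\'os problem by Guo, Fang and Lu \cite{GFL}. That theorem passes to other norms by comparison with an ellipsoid, at a polynomial cost. For $\ell_p^d$ with $p\ge2$ it gives $O(d^{1-1/p})$.

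\medskip
Repeated halving of the family is a classical alternative; see \cite[Theorem A.5]{AS} for a recent version for matrices. Its cost grows with $\log n$, so it deteriorates when vectors are repeated. Repetition is typical in integer programming \cite{EW}, where the family consists of the columns of a matrix taken with very large multiplicities. It cannot be removed by splitting off zero-sum subfamilies: a family with only $d+1$ different vectors can be arbitrarily long and have no proper zero-sum subfamily.

\medskip
We give bounds for all norms that do not depend on the multiplicities. They are expressed through the quantity
\[
G(B,k)=\sup\ \mathbb E\,\Big\|\sum_{i=1}^k\eps_iu_i\Big\|.
\]
Here $\eps_1,\dots,\eps_k$ are independent random signs, and the supremum is over all choices of $u_i\in B$ depending on $\eps_1,\dots,\eps_{i-1}$. In Euclidean space $G(B,k)\le\sqrt k$.

\begin{theorem}\label{few}
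If a zero-sum family $V\subset B$ has $N$ different members, then $S(V)\le G(B,8N)$.
\end{theorem}

For large $N$, linear algebra reduces the dependence on $N$ to a logarithm.

\begin{theorem}\label{log}
If a zero-sum family $V\subset B$ has $N\ge d+1$ different members, then
\[
S(V)\le G\Big(B,\ (d+1)\Big(24+\Big\lceil\log_2\frac N{d+1}\Big\rceil\Big)\Big).
\]
\end{theorem}

Write $qV$ for the family obtained from $V$ by multiplying every multiplicity by $q$; the vectors themselves are unchanged. The \emph{high multiplicity Steinitz constant} is
\[
S^\infty(B)=\sup_V\ \limsup_{q\to\infty}S(qV),
\]
with the supremum over zero-sum families $V\subset B$. Clearly $S^\infty(B)\le S(B)$. In this regime $N$ disappears from the bound.

\begin{theorem}\label{high}
For every zero-sum family $V\subset B$ there is a $q_0$ such that $S(qV)\le G(B,17d+8)$ for all $q\ge q_0$. In particular, $S^\infty(B)\le G(B,25d)$.
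\end{theorem}

A norm is \emph{$2$-smooth with constant $K$} if
\begin{equation}\label{smooth}
\|y+v\|^2+\|y-v\|^2\le 2\|y\|^2+2K^2\|v\|^2\qquad(y,v\in\R^d).
\end{equation}
For these norms Theorem~\ref{high} has the right order of magnitude.

\begin{theorem}\label{sharp}
Every norm on $\R^d$ satisfies $S^\infty(B)\ge\sqrt d/7$. If the norm is $2$-smooth with constant $K$, then $G(B,k)\le K\sqrt k$, and so
\[
\frac17\sqrt d\le S^\infty(B)\le 5K\sqrt d .
\]
\end{theorem}

The Euclidean norm has $K=1$. For $2\le p<\infty$, every subspace of $L_p$ or of the Schatten class $S_p$ satisfies \eqref{smooth} with $K=\sqrt{p-1}$, see \cite{BCL}.

\medskip\noindent
{\bf Remark 1.} These results fall short of determining $S(B)$ for smooth norms. Theorem~\ref{log} gives the order $K\sqrt d$ only when $N=O(d)$, and the threshold $q_0$ in Theorem~\ref{high} depends on $V$. For the maximum norm, Azuma's inequality gives $G(B,k)\le\sqrt{2k\log(2d)}$, so our bounds miss the conjectured order $\sqrt d$ by a factor $\sqrt{\log d}$. We prove nothing about the sign sequence constant, where the order of the vectors is prescribed.

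\medskip
The last section contains an application in the spirit of Tijdeman's chairman assignment theorem \cite{Ti}.

\begin{theorem}\label{freq}
Let $v_1,\dots,v_N\in B$, and let $\mu_1,\dots,\mu_N$ be positive numbers with $\sum\mu_j=1$ and $\sum\mu_jv_j=0$. Then there is an infinite sequence of indices $j_1,j_2,\dots$ such that, for every $k$,
\[
\Big\|\sum_{i=1}^kv_{j_i}\Big\|\le G(B,8N),
\]
and each $j$ occurs among $j_1,\dots,j_k$ a number of times within $3N+3$ of $\mu_jk$.
\end{theorem}

\section{Proof of Theorem~\ref{few}}

Define functions $U_k:\R^d\to\R$ by
\[
U_0(y)=\|y\|,\qquad U_{k+1}(y)=\sup_{v\in B}\frac{U_k(y+v)+U_k(y-v)}2 .
\]
By induction, each $U_k$ is convex and $1$-Lipschitz, and $U_k(0)=G(B,k)$. Taking $v=0$ shows that $U_k\le U_{k+1}$. Potentials of this type are familiar from Spencer's balancing games \cite{Sp} and from Pisier's renorming theorem \cite{Pi}. We use them through the following observation.

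\begin{lemma}\label{round}
For every $y\in\R^d$, $v\in B$ and $k\ge0$ there is a sign $\eps$ such that
\[
U_k(y+\eps xv)\le U_{k+1}(y)\qquad\text{for all }x\in[0,1].
\]
\end{lemma}

\begin{proof}
One of $U_k(y+v)$ and $U_k(y-v)$ is at most $U_{k+1}(y)$, which settles $x=1$. The inequality also holds for $x=0$, and the rest follows by convexity.
\end{proof}

In particular, a real coefficient of $v$ can be rounded to its floor or to its ceiling at the price of lowering the index of $U$ by one.

We prove Theorem~\ref{few} in a form that allows arbitrary endpoints. The theorem is the case $a=b=0$.

\begin{proposition}\label{main}
Let $V\subset B$ be a family with at most $N$ different members, and let $b=a+s(V)$. Then $V$ has an ordering $w_1,\dots,w_n$ such that
\[
\Big\|a+\sum_{i=1}^kw_i\Big\|\le\theta:=\max\{U_{8N}(a),U_{8N}(b)\}\qquad(0\le k\le n).
\]
\end{proposition}

We may assume that there are exactly $N$ different members $v_1,\dots,v_N$, with multiplicities $c_1\le\dots\le c_N$. Put $k_j=\lfloor\log_2c_j\rfloor$.

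The idea is to start with every vector being consumed at constant speed during the time interval $[0,1]$, and to make the consumption integral one vector at a time. The vector $v_j$ stays fractional until time is resolved into intervals of length $2^{-k_j}$, each holding a bounded number of its copies. In this way the coarser scales cost nothing for $v_j$.

\medskip
Let $D_k=\{i2^{-k}:0\le i\le2^k\}$. A \emph{cell} of level $k$ is an interval between two consecutive points of $D_k$. A \emph{schedule of level $k$ and type $r$} consists of non-decreasing functions $f_1,\dots,f_N$ on $D_k$ such that
\begin{itemize}
\item $f_j(0)=0$ and $f_j(1)=c_j$ for all $j$;
\item $f_j$ is integer valued for $j\le r$;
\item $f_j(t)=c_jt$ for $j>r$.
\end{itemize}
Its position at time $t$ is
\[
y(t)=a+\sum_{j=1}^Nf_j(t)v_j .
\]
A cell $I=[p,p']$ \emph{contains} $f_j(p')-f_j(p)$ copies of $v_j$ for each $j\le r$. The total number of these copies is the \emph{load} $m(I)$. We call $I$ \emph{$\beta$-good} if
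\[
U_{2m(I)+\beta}(y(p))\le\theta\quad\text{and}\quad U_{2m(I)+\beta}(y(p'))\le\theta .
\]
A schedule is $\beta$-good if all its cells are.

We need two lemmas. The first raises the level, and its cost does not depend on how far the level is raised.

\begin{lemma}\label{refine}
Let $\beta\ge1$ and $k'\ge k$. A $\beta$-good schedule of level $k$ extends to a $(\beta-1)$-good schedule of level $k'$ and of the same type. If $k'$ is large enough, all new loads are at most one.
\end{lemma}

\begin{proof}
The cells of level $k$ can be treated separately. Fix one of them, $I=[p,p']$, and write $m=m(I)$. We use induction on $k'-k$. For $k'=k$ the claim follows from the monotonicity of $U_h$ in $h$, so let $k'>k$.

Let $z(t)$ be the affine function on $I$ that agrees with $y$ at $p$ and $p'$. By convexity,
\begin{equation}\label{chord}
U_{2m+\beta}(z(t))\le\theta\qquad(t\in I).
\end{equation}

\smallskip
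{\bf Case 1:} $m=0$. The integer valued functions are constant on $I$, so $y=z$ at all new points. By \eqref{chord}, all new cells are $\beta$-good.

\smallskip
{\bf Case 2:} $m=1$. Let $v$ be the vector contained in $I$. Call $t\in D_{k'}\cap I$ \emph{positive} if
\[
U_{\beta+1}(z(t)+xv)\le\theta\qquad\text{for all }x\in[0,1].
\]
By \eqref{chord} and Lemma~\ref{round}, a point that is not positive satisfies the same inequality with $-v$ in place of $v$.

Let $t'$ be the first point of $D_{k'}\cap(p,p']$ that is positive or equal to $p'$. Let $t$ be the point of $D_{k'}$ preceding it. Then either $t=p$, or $t$ is not positive. Place $v$ in the cell $[t,t']$. This gives
\[
y(t)=z(t)-\frac{t-p}{p'-p}\,v,\qquad y(t')=z(t')+\frac{p'-t'}{p'-p}\,v .
\]
The first correction vanishes if $t=p$, and the second vanishes if $t'=p'$. In every case, therefore, $U_{\beta+1}(y(t))\le\theta$ and $U_{\beta+1}(y(t'))\le\theta$.

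The position $y$ is affine on $[p,t]$ and on $[t',p']$. By convexity, $U_{\beta+1}(y)\le\theta$ at every point of $D_{k'}\cap I$. All new loads are at most one, so all new cells are $(\beta-1)$-good.

\smallskip
{\bf Case 3:} $m\ge2$. Group the $m$ copies in $I$ into pairs, leaving one single if $m$ is odd. Send one member of each pair to each half of $I$, and send the single to either half. The position at the midpoint $t$ of $I$ is then
\[
y(t)=z(t)+\sum_{i=1}^{\lceil m/2\rceil}\eps_iu_i .
\]
Here $u_i=(v-v')/2$ for a pair $v,v'$, and $u_i=v/2$ for a single $v$. The signs $\eps_i$ record the assignment and are ours to choose.

All the $u_i$ lie in $B$. By \eqref{chord} and $\lceil m/2\rceil$ applications of Lemma~\ref{round}, we can achieve
\[
U_{2m-\lceil m/2\rceil+\beta}(y(t))\le\theta .
\]
Each half has load at most $\lceil m/2\rceil$, and $2m-\lceil m/2\rceil\ge2\lceil m/2\rceil$ for $m\ge2$. Hence both halves are $\beta$-good, and the induction hypothesis applies to them.

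\smallskip
Finally, Case 3 strictly decreases the load, while Cases 1 and 2 produce only loads $0$ and $1$. This proves the last statement.
\end{proof}

The second lemma raises the type.

\begin{lemma}\label{activate}
Let $\beta\ge7$. A $\beta$-good schedule of level $k_r$ and type $r-1$ can be turned into a $(\beta-7)$-good schedule of level $k_r$ and type $r$. This is done by rounding each value of $f_r$ to its floor or to its ceiling.
\end{lemma}

\begin{proof}
Let $p$ be an interior point of $D_{k_r}$. Let $h$ be the larger of the numbers $2m(I)+\beta$ for the two cells $I$ containing $p$, so that $U_h(y(p))\le\theta$. By Lemma~\ref{round} we can round $f_r(p)=c_rp$ so that the new position satisfies $U_{h-1}(y(p))\le\theta$. The values at $0$ and $1$ are integers already.

Before rounding, consecutive values of $f_r$ differ by $c_r2^{-k_r}\in[1,2)$. After rounding they differ by $0$, $1$, $2$ or $3$. Thus $f_r$ is still non-decreasing, and each load grows by at most $3$. As
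\[
2(m(I)+3)+(\beta-7)=2m(I)+\beta-1,
\]
every cell is $(\beta-7)$-good.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{main}]
Start with the schedule of level $k_1$ and type $0$. Its positions lie on the segment $[a,b]$, so it is $8N$-good.

For $r=1,\dots,N$, apply Lemma~\ref{activate} and then Lemma~\ref{refine}. For $r<N$ we refine to level $k_{r+1}$. For $r=N$ we refine until all loads are at most one. Each round lowers $\beta$ by $8$, so we end with a $0$-good schedule of type $N$.

Reading its cells from left to right gives an ordering of $V$. Every point $a+\sum_{i\le k}w_i$ is a position $y(t)$, and $\|y(t)\|=U_0(y(t))\le\theta$.
\end{proof}

\noindent
{\bf Remark 2.} For later use, note that the final schedule satisfies
\begin{equation}\label{counts}
|f_j(t)-c_jt|\le3\qquad\text{for all $j$ and $t$.}
\end{equation}
Indeed, the difference is at most $1$ at the points of $D_{k_j}$. Between two consecutive such points $f_j$ is monotone, and $c_jt$ changes by less than $2$.

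\section{Proof of Theorem~\ref{log}}

We halve the number of different vectors by passing to a vertex of a polytope, as in \cite{GS} and \cite{ABG}. Put $D=d+1$.

Let $W$ be a family with different members $v_1,\dots,v_L$ and multiplicities $c_1,\dots,c_L$. Suppose that $b=a+s(W)$ and $U_h(a),U_h(b)\le\theta$, where $h\ge D$. Consider
\[
P=\Big\{x\in\R^L:\ 0\le x_j\le c_j,\ \ \sum_jx_jv_j=\frac{s(W)}2,\ \ \sum_j\frac{x_j}{c_j}=\frac L2\Big\}.
\]
This polytope contains $c/2$, so it has a vertex $x$. As there are $D$ equations, at most $D$ coordinates of $x$ satisfy $0<x_j<c_j$. By the last equation, at most $L/2$ coordinates have $x_j=c_j$, and at most $L/2$ have $x_j=0$.

The point $a+\sum x_jv_j$ is the midpoint of $[a,b]$, so $U_h$ is at most $\theta$ there. Using Lemma~\ref{round}, round the non-integral coordinates of $x$ one by one. We obtain an integer vector $n$ with $0\le n_j\le c_j$ and
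\[
U_{h-D}\Big(a+\sum_jn_jv_j\Big)\le\theta .
\]
This splits $W$ into two families, with multiplicities $n$ and $c-n$. Each of them has at most $L/2+D$ different members.

Now let $i=\lceil\log_2(N/D)\rceil$. Start from $W=V$, with $a=b=0$, $h=(24+i)D$ and $\theta=G(B,h)$. Split every non-empty part, and do this for $i$ rounds. We get a sequence of families, each with at most $N/2^i+2D\le3D$ different members. The function $U_{24D}$ is at most $\theta$ at the initial and final point of each of them. Order each family by Proposition~\ref{main} and concatenate the orderings. \qed

\section{High multiplicities, proof of Theorem~\ref{high}}

Let $v_1,\dots,v_N$ be the different members of $V$, and let $c\in\Z^N$ be the vector of multiplicities. By Carath\'eodory's theorem, a non-zero non-negative linear dependence contains in its support another one with at most $d+1$ terms. Subtracting maximal multiples of such dependences, we can write
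\[
c=\lambda^1+\dots+\lambda^m,\qquad\lambda^i\ge0,\quad\sum_j\lambda^i_jv_j=0,\quad|\supp\lambda^i|\le d+1 .
\]
Put $\Lambda^i=\lambda^1+\dots+\lambda^i$ and $R_i=\{j:\Lambda^i_j<c_j\}$. In this section $O(1)$ stands for a quantity bounded independently of $q$.

For all large $q$ we construct integer vectors $n^0=0,n^1,\dots,n^m$ with the following properties:
\begin{enumerate}
\item[(a)] $n^i=q\Lambda^i+O(1)$, and $n^i_j=qc_j$ for $j\notin R_i$;
\item[(b)] $n^i-n^{i-1}$ is non-negative and has at most $2d+1$ non-zero coordinates;
\item[(c)] $U_{16d+8}\big(\sum_jn^i_jv_j\big)\le G(B,17d+8)$.
\end{enumerate}
This will finish the proof. Indeed, $R_m=\emptyset$, so $n^m=qc$. Proposition~\ref{main} orders the family with multiplicities $n^i-n^{i-1}$ so that, starting from $\sum_jn_j^{i-1}v_j$, all sums have norm at most $G(B,17d+8)$.

\medskip
Properties (a) and (c) hold for $i=0$. Suppose that $n^{i-1}$ has been found, and define an integer vector $x$ by
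\[
x_j=\begin{cases}\lfloor q\Lambda^i_j\rfloor&\text{if }j\in\supp\lambda^i,\\ n^{i-1}_j&\text{otherwise.}\end{cases}
\]
Then $x$ satisfies (a). On $\supp\lambda^i$ we have $x_j-n^{i-1}_j=q\lambda^i_j+O(1)$, so $x\ge n^{i-1}$ for large $q$.

Let $w=\sum_jx_jv_j$. Since $\Lambda^i$ is a linear dependence, $w=O(1)$. Since $c$ is a linear dependence too,
\[
-w=\sum_{j\in R_i}(qc_j-x_j)v_j .
\]
The coefficients here equal $q(c_j-\Lambda^i_j)+O(1)$, so they are positive for large $q$. By Carath\'eodory's theorem for cones,
\[
-w=\sum_{j\in J}u_jv_j,\qquad u_j\ge0,
\]
where $J\subset R_i$ and the vectors $v_j$, $j\in J$, are linearly independent. (If $w=0$, take $J=\emptyset$.) There are only finitely many possible sets $J$, and $w=O(1)$. Hence $u_j=O(1)$.

At the point $w+\sum_{j\in J}u_jv_j=0$, the value of $U_{17d+8}$ is $G(B,17d+8)$. Round the at most $d$ numbers $u_j$ by Lemma~\ref{round}, and add the resulting non-negative integers to the corresponding coordinates of $x$. Call the new vector $n^i$. It satisfies (c) by construction. It satisfies (a) because $J\subset R_i$ and $u_j=O(1)$. Finally, $n^i-n^{i-1}$ is non-negative and supported on $\supp\lambda^i\cup J$, which gives (b). \qed

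\section{Smooth norms, proof of Theorem~\ref{sharp}}

Suppose that \eqref{smooth} holds. We claim that
\[
U_k(y)\le\big(\|y\|^2+K^2k\big)^{1/2}.
\]
This is clear for $k=0$. If it holds for $k$, then for $v\in B$,
\begin{align*}
\frac{U_k(y+v)+U_k(y-v)}2&\le\Big(\frac{\|y+v\|^2+\|y-v\|^2}2+K^2k\Big)^{1/2}\\
&\le\big(\|y\|^2+K^2(k+1)\big)^{1/2}.
\end{align*}
Thus $G(B,k)\le K\sqrt k$, and the upper bound follows from Theorem~\ref{high}.

\medskip
For the lower bound we adapt a volume argument of Banaszczyk \cite{Ba93}. After a linear change of coordinates, the Euclidean unit ball is the ellipsoid of least volume containing $B$. The Dvoretzky--Rogers lemma \cite{DR} then provides $u_1,\dots,u_d\in B$ with
\[
|\det(u_1,\dots,u_d)|\ge(d!/d^d)^{1/2}\ge e^{-d/2}.
\]
Let $\Gamma$ be the lattice generated by these vectors. Choose a point $z$ whose distance $\rho$ from $\Gamma$, measured in our norm, is largest. The translates of $\rho B$ by $\Gamma$ cover $\R^d$, so $\rho^d\vol B\ge e^{-d/2}$. Also $\vol B\le(2\pi e/d)^{d/2}$, and therefore
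\[
\rho\ge\frac{\sqrt d}{e\sqrt{2\pi}}>\frac{\sqrt d}7 .
\]

Fix an integer $g\ge2$. Let $V$ consist of $g^{j-1}$ copies of $u_j$ for $j=1,\dots,d$, together with $g^d$ copies of
\[
w=-\sum_{j=1}^dg^{j-1-d}u_j .
\]
Then $V\subset B$ and $s(V)=0$.

Take any ordering of $qV$, and any integer $0\le k<g^d$. Some partial sum involves exactly $k$ copies of $w$, and so it lies in $kw+\Gamma$. Write $k=\sum_{i=0}^{d-1}a_ig^i$ in base $g$. The coefficient of $u_j$ in $-kw$ is $kg^{j-1-d}$, and its fractional part lies in $[a_{d-j}/g,(a_{d-j}+1)/g)$. Hence the digits can be chosen so that $kw$ is within distance $d/g$ of $z+\Gamma$.

The corresponding partial sum has norm at least $\rho-d/g$. This holds for every $q$, and letting $g\to\infty$ gives $S^\infty(B)\ge\rho$. \qed

\medskip\noindent
{\bf Remark 3.} The proofs of Theorems~\ref{few}--\ref{high} use only that the functions $U_k$ are convex, increase with $k$, dominate the norm, and satisfy
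\[
U_k(y+v)+U_k(y-v)\le2U_{k+1}(y)\qquad(v\in B).
\]
For a $2$-smooth norm, the functions $(\|y\|^2+K^2k)^{1/2}$ have all these properties. With this choice, every decision in Section 2 is made by comparing two norms.

\medskip\noindent
{\bf Remark 4.} Let $X$ be a uniformly smooth Banach space. By Pisier's theorem \cite{Pi}, there are $r>1$ and $C$ such that $G(B,k)\le Ck^{1/r}$ for the unit ball $B$ of every finite dimensional subspace of $X$. Theorem~\ref{high} then gives $S^\infty(B)=O(d^{1/r})$ for all $d$-dimensional subspaces of $X$.

\section{An application: proof of Theorem~\ref{freq}}

By Dirichlet's approximation theorem there are integers $q\to\infty$ and positive integer vectors $c=c(q)$ such that $c_j-q\mu_j\to0$ for every $j$. Then $b=\sum_jc_jv_j$ tends to $0$.

Apply Proposition~\ref{main}, with $a=0$, to the family having $c_j$ copies of $v_j$. The proof treats the indices $j$ separately, so it does not matter if some of the $v_j$ coincide. As $U_{8N}$ is $1$-Lipschitz, all partial sums have norm at most $G(B,8N)+\|b\|$.

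Put $n=\sum_jc_j$, and let $t$ be a time at which $k=\sum_jf_j(t)$ vectors have been used. By \eqref{counts} we have $|k-nt|\le3N$, and hence
\[
\Big|f_j(t)-\frac{c_j}n\,k\Big|\le3+3N .
\]

There are only finitely many index sequences of each length. A diagonal argument therefore gives a subsequence of the values of $q$ along which every initial segment of the ordering is eventually constant. Since $b\to0$ and $c_j/n\to\mu_j$, the limiting sequence has both required properties. \qed

\end{document}
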